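# A nonparametric order condition for functional single index models with discrete covariates and additive models on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized partially linear model with functional single index when the index covariates take finitely many values. The design then lies on finitely many curves, and the density conditions behind the theory of index and additive models fail. We replace them by an order condition, $p+q<1$, where $p$ is the largest leverage of smoothing along the index and $q$ is the largest leverage of regression at a fixed time. For almost every smooth design, the maximal correlation between the two nonparametric components is then at most $\sqrt{p(1-q)}+\sqrt{q(1-p)}<1$, up to a compact operator. If the smallest leverages sum to more than one, no bound below one holds. When the order condition survives the deletion of any single time, the link and the weight functions are identified, and two convex programs estimate them at the optimal one-dimensional rate. As few as $d+1$ support points in $\mathbb R^d$ can suffice, and $d$ never do. The same theory yields Stone's inequality for additive models along a single trajectory.

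## 1. Introduction

A single index model is usually identified by moving a continuous covariate. If all covariates take finitely many values, a small change in the index can typically be absorbed by the unknown link [Bierens and Hartog (1988)]. The standard theory therefore asks for at least one continuous covariate [Ichimura (1993), Horowitz and Härdle (1996)]. We show that this requirement can be dropped when the index varies with time, and we give a condition to take its place.

Let $i=1,\dots,n$ index subjects and $j=1,\dots,M$ their visits. At time $T_{ij}\in[0,1]$ we observe a response $D_{ij}$ and covariates $Z_{ij}\in\mathbb R^d$ and $X_{ij}$. Jiang, Ma and Wang (2015) introduced the model

$$E(D_{ij}\mid X_{ij},Z_{ij},T_{ij})=H\big[m\{w(T_{ij})^TZ_{ij}\}+\beta^TX_{ij}\big].\tag{1}$$

Here $H$ is known, $m$ is unknown, continuous and strictly monotone, and the unknown weights satisfy $\mathbf 1^Tw(t)=1$. Dependence within a subject is unrestricted. We need neither positivity of $w$ nor a normalization of $m$. The subscript $0$ marks true values.

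Throughout, $Z$ has a finite support $\mathcal Z$. Discrete covariates were a stated motivation for the method of Jiang, Ma and Wang, who simulate Poisson covariates and analyze cognitive test scores. Their theory does not cover this case. Their identification proof differentiates with respect to $Z$, and their asymptotics assume that $w(t)^TZ$ has a density for every $t$.

Once $\beta_0$ is known, the data determine the curves $F_z(t)=m_0\{w_0(t)^Tz\}$, $z\in\mathcal Z$. If $(m,w)$ produces the same curves, then $g=m^{-1}\circ m_0-\mathrm{id}$ and $v=w-w_0$ satisfy $g\{w_0(t)^Tz\}=v(t)^Tz$. Identification and stable recovery therefore follow from the inequality

$$\int_0^1|v(t)|^2dt\le C\sum_{z\in\mathcal Z}\int_0^1\big[g\{w_0(t)^Tz\}-v(t)^Tz\big]^2dt\tag{2}$$

for all bounded Borel $g$ and all square integrable $v$ with $\mathbf 1^Tv=0$. Two extreme cases can be settled directly.

**Proposition 1.** *Let $d\ge2$, and let $w_0\in C^1[0,1]$ satisfy $w_0'(t)\ne0$ for all $t$.*

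(i) *If $\mathcal Z$ has at most $d$ points, then $(m_0,w_0)$ is not identifiable.*

(ii) *There is an $\epsilon>0$ such that (2) holds whenever every point of $[0,1]^d$ is within $\epsilon$ of $\mathcal Z$.*

Appendix A contains the proof. By part (ii), rounding to a fixed, sufficiently fine grid is harmless at every sample size. Our main results concern the range between the two extremes, where the support is small.

Inequalities like (2) underlie the theory of structured nonparametric regression. Stone (1985) proved one for additive models with a design density bounded above and below. Lee, Mammen and Park (2012) extended it to varying coefficient models whose design is comparable to the product of its marginals. Breiman and Friedman (1985) assume compact conditional expectation operators, and Wahl (2014) takes a positive angle between the component spaces as a hypothesis. Unknown links were treated by Horowitz and Mammen (2007) for additive models and by Kuruwita, Kulasekera and Gallagher (2011) for varying coefficient models. We know of no result in this literature that establishes (2) for finitely supported $Z$. Nearest in spirit are Torgovitsky (2015), D'Haultfœuille and Février (2015) and Feng (2019), who identify triangular models with discrete instruments by following ties between curves.

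The difficulty is that the index and the time are functions of one another along each curve. This is the extreme form of what Buja, Hastie and Tibshirani (1989) call concurvity. Conditional expectations become finite sums of composition operators, which do not smooth and are not compact. Spectral gaps for such sums are known for specially chosen Möbius maps [Bourgain and Yehudayoff (2013)] and for volume preserving maps that coexpand on average [DeWitt and Dolgopyat (2025)]. Our maps have neither structure.

To handle this, we join each time to the index values taken at that time. Paths in such graphs are a classical tool for ridge functions [Ismailov (2020)]. For almost every design, we show that the operators are controlled at high frequency by their analogues on the covering tree, where the angle can be bounded explicitly. The model for this argument is the theory of randomly signed graphs [Bilu and Linial (2006)], particularly the use of graphs without nearby pairs of cycles by Mohanty, O'Donnell and Paredes (2020). We also use the cutting of words of Haagerup (1979) and Buchholz (1999), and the folding of Stallings (1983). Our control of near-cycles is in the spirit of Kaloshin and Hunt (2007).

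Section 2 gives the notation, the estimator and the main theorems. Section 3 checks the conditions on a design of minimal size. Section 4 applies the theory to additive models, and Section 5 concludes. All proofs are in the Appendices.

## 2. Profiling procedure and the order condition

### 2.1. Notation

Let $V$ be a Euclidean space, $r\ge3$ an integer and $\xi\in C^r([0,1],V)$. Fix vectors $b_1,\dots,b_K\in V$, constants $c_k$, and nonzero vectors $a_k$ in a second Euclidean space. The *index curves* are
$$u_k(t)=c_k+b_k^T\xi(t),$$
and their values are called *levels*. We compare functions of $(t,k)$ of the form $g\{u_k(t)\}$ with those of the form $a_k^Tv(t)$.

For model (1), take $V=\{v:\mathbf 1^Tv=0\}$ and $\xi=w_0-\mathbf 1/d$, and select any $z_1,\dots,z_K\in\mathcal Z$. Let $a_k=b_k$ be the projection of $z_k$ on $V$, and let $c_k=\mathbf 1^Tz_k/d$. Then $u_k=w_0^Tz_k$.

A *weight* is a family of functions $\omega_k\ge0$, not all zero almost everywhere, with the following properties. Each $\omega_k$ vanishes outside finitely many disjoint intervals whose closures lie in $\{t\in(0,1):u_k'(t)\ne0\}$. On each interval it extends to a positive continuous function on the closure. A weight selects part of the design for the analysis and is not used by the estimator. Put
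$$h(u)=\sum_{(t,k):\,u_k(t)=u}\frac{\omega_k(t)}{|u_k'(t)|},\qquad \Sigma(t)=\sum_k\omega_k(t)a_ka_k^T,$$
summing over *weighted pairs*, those with $\omega_k(t)>0$. At these pairs the two *leverages* are
$$p_k(t)=\frac{\omega_k(t)}{|u_k'(t)|\,h\{u_k(t)\}},\qquad q_k(t)=\omega_k(t)\,a_k^T\Sigma(t)^{-1}a_k,$$
with generalized inverses where needed. Thus $p_k(t)$ is the conditional probability of $(t,k)$ given its level, and $q_k(t)$ is a diagonal entry of the hat matrix at time $t$.

In $L^2(\omega)$, let $P$ project on the functions $g\{u_k(t)\}$ and $Q$ on the functions $a_k^Tv(t)$. The essential norm $\|QP\|_{\rm ess}$ is the distance from $QP$ to the compact operators. It is the infimum of the maximal correlation that remains after finitely many directions are discarded.

To define "almost every," let $\psi$ be smooth, supported in $(-1,2)$ and equal to one on $[-1/2,3/2]$. Let $\theta_{ji}$ be independent, with a common smooth density supported in the unit ball of $V$. Set
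$$\zeta(t)=\sum_{j\ge0}2^{-(r+1)j}\sum_{i=0}^{2^j-1}\theta_{ji}\,\psi(2^jt-i).\tag{3}$$
A statement holds for *almost every* curve if, for every $\xi_0\in C^r$, it holds with probability one for $\xi_0+\zeta$. It then holds on a prevalent subset of $C^r$ in the sense of Hunt, Sauer and Yorke (1992).

### 2.2. Estimation procedure via profiling

Let $\Lambda$ be a known large constant. The procedure needs no initial value.

*Step 1.* Let $\Psi'=H$ and $\ell_{ij}=f_{Z_{ij}}(T_{ij})+\beta^TX_{ij}$. Minimize $\sum_{i,j}\{\Psi(\ell_{ij})-D_{ij}\ell_{ij}\}$ over $|\beta|\le\Lambda$ and over functions $f_z$ whose weak derivatives of orders $0,\dots,r$ are bounded by $\Lambda$. Call the solution $(\widehat\beta,\widehat F_z)$.

*Step 2.* Consider linear splines $G$ on $\mathbb R$ with slopes in $[1/\Lambda,\Lambda]$ and knots covering $[-\Lambda,\Lambda]$ at spacing at most $n^{-1/2}$. For each $G$ and $t$, let $\widehat w(G,t)$ minimize
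$$\sum_{z\in\mathcal Z}\big[G\{\widehat F_z(t)\}-w^Tz\big]^2\quad\text{subject to }\mathbf 1^Tw=1.$$

*Step 3.* Let $\widehat G$ minimize the integral over $t$ of this minimum. Put $\widehat w(t)=\widehat w(\widehat G,t)$ and $\widehat m=\widehat G^{-1}$.

Step 1 is convex, Step 2 is linear least squares, and Step 3 is a convex quadratic program. There is thus no need to select among roots of an estimating equation.

### 2.3. Asymptotic properties of the estimators

Fix a *window* $J$, a finite union of bounded open intervals. Call $k$ *active* at $t$ if $u_k(t)\in J$ and $u_k'(t)\ne0$. A *circuit* is a minimal set of indices whose $a_k$ are linearly dependent. We use the following conditions.

**(A1)** Any three or fewer of the $b_k$ are linearly independent, and any four are affinely independent. On each circuit, the matrices $b_kb_k^T$ are linearly independent.

**(A2)** (Order condition.) For every $t_0\in[0,1]$ there is a weight that vanishes for $t$ near $t_0$ and whenever $u_k(t)\notin J$, and that satisfies $\inf_Jh>0$ and
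$$\sup p_k(t)+\sup q_k(t)<1.$$

**(A3)** $J$ is an interval. At every time the active $b_k$ span $V$. At some time the active $z_k$ lie in no affine hyperplane.

**(A4)** Subjects are independent and identically distributed, $M$ is fixed, $D$ and $X$ are bounded, and $H'$ is continuous and positive. At a randomly chosen visit, $(T,Z)$ has a density bounded away from zero on $[0,1]\times\mathcal Z$, and $E\{\operatorname{var}(X\mid T,Z)\}$ is positive definite.

**(A5)** $1/\Lambda\le m_0'\le\Lambda$ on $\mathbb R$, and $\beta_0$ and the $F_z$ satisfy the constraints of Step 1.

When $a_k=b_k$, the second sentence of (A1) follows from the first. Indeed, let $\sum\lambda_kb_k=0$ be the relation on a circuit. If $\sum\mu_kb_kb_k^T=0$, then $(\mu_kb_k^T\theta)_k$ is proportional to $(\lambda_k)_k$ for every $\theta$. Hence $\mu_kb_k/\lambda_k$ does not depend on $k$, which forces $\mu=0$.

**Theorem 1.** *Assume (A1). For almost every $\xi$, the following statements hold for all weights.*

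(i) *If $p_k(t)\le p$ and $q_k(t)\le q$ at all weighted pairs, and $p+q\le1$, then*
$$\|QP\|_{\rm ess}\le\sqrt{p(1-q)}+\sqrt{q(1-p)}.$$

(ii) *If $p_k(t)\ge p$ and $q_k(t)\ge q$ at all weighted pairs, and $p+q>1$, then $\|QP\|_{\rm ess}=1$.*

The bound in (i) is below one exactly when $p+q<1$. Each leverage is the fraction of an observation spent on one component, so the condition asks for more equations than unknowns. The bound is also Wachter's (1980) edge for the canonical correlations of two random subspaces of relative dimensions $p$ and $q$.

It remains to describe the finitely many exceptional directions. For $g\in L^2(J)$, let
$$\mathcal R(g)^2=\int_0^1\min_v\sum_{k\text{ active at }t}\big[g\{u_k(t)\}-a_k^Tv\big]^2dt,\qquad \mathcal N=\{g:\mathcal R(g)=0\}.$$

**Theorem 2.** *Assume (A1). For almost every $\xi$ satisfying (A2), each $g\in\mathcal N$ is affine on each component of $J$. Moreover, there is a $C<\infty$ such that*
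$$\operatorname{dist}_{L^2(J)}(g,\mathcal N)\le C\,\mathcal R(g)\qquad\text{for all }g\in L^2(J).$$

Theorem 2 assumes no smoothness of $g$. It therefore gives global identification and involves no loss of derivatives.

**Theorem 3.** *In model (1), assume (A1). Then (2) holds for almost every $w_0$ satisfying (A2) and (A3). Whenever (2), (A4) and (A5) hold, $\beta_0$ and $w_0$ are identified, $m_0$ is identified on the range of the index, and*
$$|\widehat\beta-\beta_0|+\|\widehat w-w_0\|_{L^2}+\sum_{z\in\mathcal Z}\big\|(\widehat m-m_0)(w_0^Tz)\big\|_{L^2}=O_p\big(n^{-r/(2r+1)}\big).$$

This is the minimax rate for $m_0$ even when $w_0$ and $\beta_0$ are known [Stone (1982)]. Discreteness of $Z$ costs no logarithmic factor. The rate also applies in the setting of Proposition 1(ii).

## 3. Evaluation on a minimal design

For $d\ge4$, conditions (A1)–(A3) hold with $d+1$ support points on a nonempty open set of weight functions. By Proposition 1(i), fewer points cannot suffice.

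Take $J=(-1,1)$ and a segment inside the simplex of weights. Choose $z_1$ so that $w^Tz_1$ runs from $-2$ to $2$ along the segment. Choose $z_2,\dots,z_{d+1}$ generically near the origin, so that their indices always lie in $J$. Let $w_0$ stay in the simplex and traverse the segment $N$ times at a common constant speed. Join the traversals generically, so that no two $u_k'$ vanish together. Then (A1) and (A3) hold.

Put $\omega_k=1$ for all $k$ at those times of the traversals when $u_1\in J$. The $q_k$ are bounded by a constant below one that does not depend on $N$, whereas $p_k\le C/N$. Both bounds persist if one traversal is omitted, so (A2) holds for large $N$. All these properties survive small $C^1$ perturbations of $w_0$.

## 4. Application

Suppose that $d\ge2$ covariates are recorded along one trajectory $\xi(t)\in\mathbb R^d$, and that the mean response is $\sum_kf_k\{\xi_k(t)\}$. Fix a bounded open box $J_1\times\dots\times J_d$. Let $\mathcal T$ be a finite union of nondegenerate intervals, with closure in $(0,1)$, during which $\xi$ is in the box and all speeds $|\xi_k'|$ lie in $[\sigma,\nu\sigma]$ for some $\sigma>0$.

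**Corollary 1.** *For almost every $\xi$, the following holds. If every level in every $J_k$ is crossed more than $\nu d+1$ times during $\mathcal T$, then for all $f_k\in L^2(J_k)$,*
$$\sum_k\min_c\int_{J_k}(f_k-c)^2\le C\int_{\{t:\,\xi(t)\in\prod J_k\}}\Big[\sum_kf_k\{\xi_k(t)\}\Big]^2dt.$$
*If every level is crossed fewer than $d/\nu$ times during $\mathcal T$, no such inequality holds with the last integral restricted to $\mathcal T$.*

Thus the components of any additive estimator converge, up to constants, as fast as its fitted values. For nearly constant speeds, the critical number of crossings is essentially the number of components.

## 5. Conclusion and discussion

For designs on curves, a count of leverages can replace the usual density assumptions. It yields identification and the optimal rate in model (1) with discrete covariates, and Stone's inequality under exact concurvity.

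The results have limits. Theorems 1 and 2 hold for almost every curve, and the constants in the stability inequalities depend on the curve and are not explicit. The two parts of Theorem 1 leave a gap when the leverages vary widely. In model (1), conditions (A1) and (A3) require $d\ge4$, so smaller $d$ is covered only by Proposition 1. We have not studied limit distributions, efficiency or finite-sample performance.

## Appendix A: Proof of Proposition 1

(i) The support lies in a hyperplane $\{z:e^Tz=c\}$. If $\mathbf 1^Te=0$, take $w=w_0+\epsilon e$. Otherwise normalize $\mathbf 1^Te=1$ and take $w=(1-\epsilon)w_0+\epsilon e$. In both cases $w\ne w_0$, and the index changes by an affine map that the link absorbs.

(ii) Fix $t_0$. Choose a ball $B\subset[0,1]^d$ and an interval $I$, a neighborhood of $t_0$ in $[0,1]$, such that $|w_0'(t)^Tz|$ is bounded below on $I\times B$. Let $\Phi$ be a smooth probability density supported in the interior of $B$. Let $\phi(t,z)$ be its Laplacian in the directions orthogonal to $w_0(t)$. Integration by parts gives, for any bounded $f$ and any $v\in V$,
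$$\int\phi(t,z)f\{w_0(t)^Tz\}dz=0,\qquad\int\phi(t,z)(v^Tz)^2dz=2|v_\perp|^2\ge c|v|^2.$$
Here $v_\perp$ is the part of $v$ orthogonal to $w_0(t)$, and we used $w_0(t)\notin V$.

Let $z^*$ be a support point nearest to $z$. For small $\epsilon$, the second bound persists, with $c/2$, when $v^Tz$ is replaced by $v^Tz^*$. With $G(t,z)=g\{w_0(t)^Tz^*\}$, changing variables in $t$ gives
$$\int_I\!\int\phi\,G^2\,dz\,dt=\int g(u)^2k_\epsilon(u)\,du,\qquad k_\epsilon(u)=\int\frac{\phi(t,z)}{|w_0'(t)^Tz^*|}dz.$$
In the last integral $t\in I$ solves $w_0(t)^Tz^*=u$, and the integrand is zero if there is no solution. As $\epsilon\to0$, the integrand stays bounded and converges uniformly outside two slabs of width $O(\epsilon)$. Hence $k_\epsilon\to k_0=0$ uniformly.

If $I$ is short enough, the same formula with $1_B$ in place of $\phi$ gives a function bounded below on the support of $k_\epsilon$, uniformly for small $\epsilon$. So the last display is $o(1)\|G\|^2$, with norms taken over $[0,1]\times[0,1]^d$. Writing $R=G-v^Tz^*$, we obtain
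$$\tfrac c2\int_I|v|^2\le o(1)\|G\|^2+C\|R\|(\|G\|+\|v\|).$$
Sum over a finite cover of $[0,1]$ and use $\|G\|\le\|R\|+C\|v\|$. For small $\epsilon$ this gives $\|v\|\le C\|R\|$, which implies (2). ∎

## Appendix B: Cycles in the incidence graph

Symbols introduced in Appendices B and C are local to the proofs. We assume (A1) and take $\xi=\xi_0+\zeta$. The events considered belong to the $\sigma$-field generated by analytic sets, so they are measurable after completion.

An *arc system* is a finite set of pairs $e=(k,A_e)$. Each $A_e\subset(0,1)$ is a closed rational interval on which $u_k'\ne0$, and intervals with the same $k$ are disjoint. Write $b_e=b_k$. There are countably many candidate systems, so we may fix one.

If it is an arc system for $\xi$, then for some $j_0$ the terms of $\xi$ up to scale $j_0$ give $|u_k'|\ge2^{-j_0}$ on each $A_e$, while the later terms can change $u_k'$ by at most $2^{-j_0-2}$. Condition on the earlier terms. Extend their index curve from $A_e$ to a diffeomorphism of $\mathbb R$, affine near infinity, with absolute slope at least $2^{-j_0-1}$. Add the later terms and call the result $u_e$. Then $u_e=u_k$ on $A_e$, and the first two derivatives of $u_e^{\pm1}$ are bounded uniformly over all realizations.

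The *incidence graph* has vertex set $\mathbb Y$, the disjoint union of a time line and a level line. An edge labeled $e$ joins $t\in A_e$ to $u_e(t)$.

A *$\delta$-configuration* is a finite bipartite multigraph with labeled edges and with positions assigned to its time and level vertices. The labels at each vertex are distinct, and each edge $(t,u)$ labeled $e$ satisfies
$$\operatorname{dist}(t,A_e)\le\delta,\qquad|u_e(t)-u|\le\delta.\tag{4}$$
The *rank* of a connected graph is its number of independent cycles. A *bicycle* is a connected graph of rank at least two.

**Lemma 1.** *There is a constant $\kappa$ with the following property. Let a labeled graph with at most $n$ vertices satisfy (4), and let $\epsilon\ge\delta$. For some $\epsilon'\in[\epsilon,\kappa^{n^2}\epsilon]$, being within $\epsilon'$ is an equivalence relation on the vertices of each type. Merging equivalent vertices, and then parallel edges with equal labels, gives a $\kappa\epsilon'$-configuration whose positions are among the original ones.*

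*Proof.* There are fewer than $n^2$ distances, so we can choose $\epsilon'$ with none in $(\epsilon',\kappa\epsilon']$. Transitivity follows when $\kappa\ge2$. If two edges with the same label have one pair of ends within $\epsilon'$, then (4) puts their other ends within $C\epsilon'$. For $\kappa\ge C$ these are also equivalent, so labels are distinct after merging. Give each class the position of one member. ∎

**Lemma 2.** *Let $G_1\to\dots\to G_R$ be locally injective graph maps, and let $G_1$ contain a bicycle with at most $n$ edges. If $R\ge C\log^2n$, then some bicycle in some $G_s$ is mapped injectively into $G_{s+1}$.*

*Proof.* Locally injective maps are injective on fundamental groups [Stallings (1983)], so they send bicycles to bicycles. The least number $n_s$ of edges of a bicycle in $G_s$ is therefore nonincreasing. Hence there is a run of more than $2\log_2n+1$ consecutive maps during which $n_s$ stays above $5/6$ of its initial value. Take a smallest bicycle at the start of the run, and let $B_s$ be its images. They all have minimum degree at least two.

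They also all have rank two. A graph of higher rank contains a subgraph of rank three made of at most six paths between branch vertices. Deleting the longest path leaves a component of rank at least two with at most $5/6$ of the edges, contrary to the choice of the run.

The last $B_s$ has more than half as many edges as the first. So one of its edges has exactly one preimage in every $B_s$. Delete these edges. Each $B_s$ then has one or two components, each with exactly one cycle, and the maps remain surjective.

Each of these cycles wraps a whole number of times around a cycle of the next graph. Suppose that each wraps once and that no components merge. Then the map is onto the fundamental group of each component, and uniqueness of lifts of nonbacktracking paths makes it injective. So every noninjective step merges the components or at least halves a cycle. There are at most $2\log_2n+1$ such steps. ∎

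**Lemma 3.** *Put $\delta_n=\exp\{-\exp(\log^4n)\}$. Almost surely, for all large $n$, no $\delta_n$-configuration with at most $n$ edges is a bicycle. In particular, each component of the incidence graph has at most one cycle. Also, almost surely, the component of almost every time has no cycle.*

*Proof.* Let $\delta<\epsilon^2$ and $\epsilon\le2^{-n}$ be small. We first show that
$$\Pr(\text{there is a $\delta$-bicycle with at most $n$ edges and $\epsilon$-separated times})\le\epsilon^{-Cn}\delta.\tag{5}$$
We may take the bicycle minimal. If it has $n_T$ time vertices and $n_U$ level vertices, it then has $n_T+n_U+1$ edges. All degrees are at most three, except possibly for one vertex of degree four. There are at most $(Cn)^{2n}$ labeled graphs. Rounding the times to a grid of mesh $\delta$ leaves $(C/\delta)^{n_T}$ choices and errors of at most $C\delta$.

Fix one choice, and take a scale with $2^{-j}\asymp\epsilon/10$. Each time $t$ has a bump in (3) that equals one at $t$ and vanishes at the other times. Let $\vartheta_t$ be its coefficient, including the factor $2^{-(r+1)j}$, and condition on all other coefficients. Up to a constant, the residual of an edge $e=(t,u)$ is $b_e^T\vartheta_t-u$.

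The linear map from the $\vartheta_t$ and the level positions to the residuals is onto, with singular values bounded below independently of $n$. To see this, note that its transpose sends edge multipliers $\mu_e$ to the sums $\sum_{e\ni t}\mu_eb_e$ and $-\sum_{e\ni u}\mu_e$. Edges at a time vertex have distinct $k$. So (A1) controls the multipliers at times of degree at most three. At a time of degree four, the adjacent level sums then control $\sum_{e\ni t}\mu_e$, and affine independence controls the four multipliers.

Draw the level positions independently and uniformly from a large fixed interval. The residual vector then has density at most $\epsilon^{-Cn}$. If some level positions give residuals of at most $C\delta$, the random ones give residuals of at most $(C+1)\delta$ with probability at least $(c\delta)^{n_U}$. So each choice has probability at most $\epsilon^{-Cn}\delta^{n_T+1}$, which proves (5).

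Now take $R\asymp\log^2n$ as in Lemma 2, with $\epsilon_R=2^{-n^3}$ and $\epsilon_s=\epsilon_{s+1}^{n^2}$. For large $n$ we have $\delta_n\le\epsilon_1$. Given a $\delta_n$-bicycle, apply Lemma 1 at each $\epsilon_s$ to obtain $G_s$. The maps $G_s\to G_{s+1}$ preserve labels, so they are locally injective. By Lemma 2, some $G_s$ contains a bicycle whose times are $\epsilon_{s+1}$-separated. Its error is at most $\kappa^{n^2+1}\epsilon_s\le\epsilon_{s+1}^{n^2-1}$. By (5), the total probability is summable in $n$, and the Borel–Cantelli lemma applies.

For the last claim, fix $t$ and repeat the count in (5) for a cycle joined to $t$ by a path. The numbers of edges and vertices are now equal, but one time is fixed, so the bound is unchanged. Let $\delta\to0$, take a countable union over $n$ and $\epsilon$, and use Fubini's theorem. ∎

## Appendix C: Comparison with the covering tree

Let $\tau_e$ be the involution of $\mathbb Y$ that exchanges $t$ and $u_e(t)$. For a word $\gamma=e_1\cdots e_l$, put $y_0=y$, $y_i=\tau_{e_i}y_{i-1}$ and $y\gamma=y_l$. The word is *reduced* if adjacent letters differ. It is a *path from $y$* if, in addition, every step is an edge of the incidence graph. Define unitary operators on $L^2(\mathbb Y)$ by
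$$U_\gamma f(y)=|d(y\gamma)/dy|^{1/2}f(y\gamma).$$

Let $s_e(t)$ be bounded square matrices that vanish off $A_e$, and put $s_e\{u_e(t)\}=s_e(t)^T$. Define
$$S=\sum_es_eU_e,\qquad(S_yf)(\gamma)=\sum_es_e(y\gamma)f(\gamma e),\qquad\rho=\sup_y\|S_y\|.$$
Both operators are self-adjoint. The second acts on square summable functions on the tree of reduced words, where $ee$ cancels.

**Proposition 2.** *Almost surely, $\|S\|_{\rm ess}\le\rho$ for all coefficients $s_e$ with finitely many discontinuities.*

### C.1. Notation at one scale

Fix a large $j$, and put $\eta=2^{-(r+1)j}\le2^{-4j}$ and $L=2\lceil\log^2j\rceil$. A *cell* is a dyadic interval of length $2^{-j}$ in the time interval $[0,1)$. The *frozen curve* is obtained by setting all $\theta_{ji}$ at this scale to zero, and we condition on it. Write $y\cdot\gamma$ for its maps, so that $|y\gamma-y\cdot\gamma|\le e^{O(L)}\eta$.

We work on the event $\mathcal G_j$ that the frozen curve has no $2^{-j/3}$-bicycle with at most $6L$ edges. By Lemma 3, $\mathcal G_j$ holds for all large $j$ almost surely. Let $\mathcal B$ be the union of the cells containing a time position of some cycle that has at most $L$ edges and is a $2^{-j/2}$-configuration for the frozen curve.

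**Lemma 4.** *On $\mathcal G_j$, for all values of the $\theta_{ji}$ and all $l\le L$:*

(i) *The times on a path of length $l$ that avoids $\mathcal B$ are more than $3\cdot2^{-j}$ apart.*

(ii) *If $B$ is a cell or $B=\mathcal B$, at most two paths of length $l$ from a given point end in $B$.*

*Proof.* (i) Otherwise, merging by Lemma 1 with $\epsilon=3\cdot2^{-j}$ closes part of the path into a nonbacktracking walk. The result contains a cycle with error at most $2^{-j/2}$, so the path meets $\mathcal B$.

(ii) Take three such paths. If $B=\mathcal B$, add the cycles that place their ends in $\mathcal B$. Merge with $\epsilon=2^{-j/2}$. The result is a connected $2^{-j/3}$-configuration with at most $6L$ edges, so it has at most one cycle. It contains three distinct nonbacktracking walks of equal length from one vertex. They all end at one vertex, or all end on the cycle. This is impossible, because such a walk is determined by its direction around the cycle. ∎

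An *array* of length $l\le L$ is a family of matrix functions $c_\gamma$, $|\gamma|=l$, determined by the frozen curve. It is supported on one of the two lines and vanishes for unreduced words. Matrix sizes, supremum norms and Lipschitz constants are $e^{O(L)}$. Put
$$C_i(y)=\big[c_{\alpha\beta}(y\cdot\alpha^{-1})\big]_{|\alpha|=i,\ |\beta|=l-i},\qquad[c]=\max_{0\le i\le l}\sup_y\|C_i(y)\|.$$

A *mask* assigns to each position $i$ a union of cells $M_i$ that does not depend on the variables at scale $j$. Let $\chi_\gamma(y)$ indicate that $\gamma$ is a path from $y$ whose time vertices satisfy $y_i\in M_i$. The associated operator is
$$W=\sum_{|\gamma|=l}c_\gamma\chi_\gamma U_\gamma.$$
Cutting each word at position $i$ gives
$$\|W-\mathsf L\,C_i\,\mathsf R\|\le e^{O(L)}\eta,\qquad\|\mathsf L1_B\|^2\le2,\qquad\|1_B\mathsf R\|^2\le2,\tag{6}$$
for $B$ as in Lemma 4(ii). Here $\mathsf L$ is the row of the masked $U_\alpha$ and $\mathsf R$ is the column of the masked $U_\beta$. The first bound follows from the Lipschitz property. The others hold because $\mathsf L1_B\mathsf L^*$ and $\mathsf R^*1_B\mathsf R$ are multiplications by path counts.

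Let $\mathsf D_\nu$ average over dyadic intervals of length $2^{-\nu}$, within a fixed finite union of unit intervals containing all edges. Define the frequency bands
$$\Pi_s=\mathsf D_{(j+1)^2+s\Delta}-\mathsf D_{j^2-s\Delta},\qquad\Delta=\lceil j^{3/2}\rceil,\quad 0\le s=O(\log L).$$
Their ranks are $2^{O(j^2)}$. Every term $Y=c_\gamma\chi_\gamma U_\gamma$ satisfies
$$\|(1-\Pi_{s+1})Y\Pi_s\|+\|\Pi_sY(1-\Pi_{s+1})\|\le2^{O(j)-\Delta/2}.\tag{7}$$

To prove (7), note that $Y$ and $Y^*$ have the form $f\mapsto a\,(f\circ\tau)$, with $a$ piecewise Lipschitz. The number of pieces, the size of $a$, and the Lipschitz constants of $a$ and $\tau^{\pm1}$ are all $2^{O(j)}$. If $f=\mathsf D_\nu f$, then $f\circ\tau$ is constant on intervals of length at least $2^{-\nu-O(j)}$. Dyadic intervals of length $2^{-\nu-\Delta}$ that contain a jump fill a fraction $2^{O(j)-\Delta}$ of each of these. On the other dyadic intervals, $a$ oscillates by at most $2^{O(j)-\Delta}$. Hence $\|(1-\mathsf D_{\nu+\Delta})Y\mathsf D_\nu\|\le2^{O(j)-\Delta/2}$, and likewise for $Y^*$. Apply this at both ends of the band.

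### C.2. The main estimate

**Lemma 5.** *On $\mathcal G_j$, for every array and mask,*
$$E\|\Pi_0W\Pi_0\|\le j^{O(\log L)}\big([c]+2^{-j}\big).$$

*Proof.* For $l\le4$ we have $\|W\|\le C[c]$. For $l\ge5$ we show that
$$E\|\Pi_sW\Pi_s\|\le CLj\Big([c]+2^{-j}+\max_{W'}E\|\Pi_{s+1}W'\Pi_{s+1}\|\Big).\tag{8}$$
The maximum is over all masks and over two arrays $c'$ of length at most $0.7l$ with $[c']\le[c]$. Iterating (8) $O(\log L)$ times proves the lemma.

*Removing cycles.* Split the paths that meet $\mathcal B$ by the position of their first visit. Each part is a masked operator. By (6), cut at that position, its norm is at most $2[c]+e^{O(L)}\eta$. We may therefore assume that the mask excludes $\mathcal B$.

*Decoupling.* Choose a time position $i$ with $|i-l/2|\le1$. Form a random set $\Gamma$ of integers, including each independently with probability $\pi=1/(3L)$. Call cell number $a$ *quiet* if $\Gamma\cap\{a-1,a,a+1\}$ is empty, and *selected* if this set equals $\{a\}$.

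For a selected cell $I$, let $W_I$ be the part of $W$ coming from paths with $y_i\in I$ and all other times in quiet cells. All paths have the same number $n\le L$ of time vertices. By Lemma 4(i), each path is retained with probability $\pi(1-\pi)^{3n-1}\ge1/(9L)$. Jensen's inequality gives
$$E\|\Pi_sW\Pi_s\|\le9L\,E\Big\|\sum_I\Pi_sW_I\Pi_s\Big\|.$$
Condition on $\Gamma$ and on the $\theta_{ja}$ with $a\notin\Gamma$. The curve is now fixed on quiet cells. On a selected cell $I$, it is translated by $\eta\theta$, where $\theta$ is the variable of that cell. Thus the $W_I$ are independent.

*The means are negligible.* The only random factor in a term of $W_I$ consists of the two steps through $I$. They use distinct indices $k,k'$. By (A1), $(b_k^T\theta,b_{k'}^T\theta)$ has a smooth, compactly supported density $\varrho$. The mean of this factor is therefore an integral operator $\mathcal K$ with kernel
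$$\int_{I\cap A_e\cap A_{e'}}|u_k'u_{k'}'|^{1/2}\,\eta^{-2}\varrho\Big(\frac{u-\bar u_k(t)}\eta,\frac{u'-\bar u_{k'}(t)}\eta\Big)dt,$$
where bars denote values at $\theta=0$. The kernel has Lipschitz constant $O(\eta^{-3})$, so $\|\mathcal K\Pi_{s+1}\|\le C\eta^{-3}2^{-j^2/2}$. Applying (7) to the factor on its right gives $\sum_I\|(EW_I)\Pi_s\|\le2^{-j}$.

*The fluctuations.* For fixed $N_1\times N_2$ matrices $Y_I$ and independent signs $\varepsilon_I$, the matrix Khintchine inequality [Tropp (2015), Theorem 4.1.1] states that
$$E\Big\|\sum\varepsilon_IY_I\Big\|\le\sqrt{2\log(N_1+N_2)}\,\max\Big(\Big\|\sum Y_I^*Y_I\Big\|,\Big\|\sum Y_IY_I^*\Big\|\Big)^{1/2}.$$
After symmetrization, apply it to $Y_I=\Pi_sW_I\Pi_s$. The first factor is $O(j)$.

Let $\mathsf L$ and $\mathsf R$ now carry the additional mask "selected at position $i$, quiet elsewhere." Then $W_I=\mathsf L1_IC_i\mathsf R$, up to errors whose sum is at most $2^je^{O(L)}\eta$. The cells are disjoint, so (6) gives
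$$\sum_I\|\mathsf L1_IC_i\mathsf Rf\|^2\le2\|C_i\mathsf Rf\|^2,\qquad\sum_I\|(\mathsf L1_IC_i\mathsf R)^*f\|^2\le2\|(\mathsf LC_i)^*f\|^2.$$

The operator $C_i\mathsf R$ is a masked operator of length $l-i$, for the column array $c'_\beta(y)=\{c_{\alpha\beta}(y\cdot\alpha^{-1})\}_\alpha$. Up to $e^{O(L)}\eta$, the operator $\mathsf LC_i$ is a masked operator of length $i$, for the row array $c'_\alpha=(c_{\alpha\beta})_\beta$. Every cut matrix of either array is a cut matrix of $c$, so $[c']\le[c]$.

By (7), we may place $\Pi_{s+1}$ on both sides of these two operators. Taking expectations with $\Gamma$ fixed, and then over $\Gamma$, proves (8). Each step multiplies matrix sizes and Lipschitz constants by $e^{O(l)}$. The lengths decrease geometrically, so these quantities remain $e^{O(L)}$. ∎

### C.3. Proof of Proposition 2

*Continuous coefficients.* First fix Lipschitz coefficients. Then
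$$S^L=\sum_{|\gamma|\le L}c_\gamma U_\gamma,\qquad c_\gamma(y)=S_y^L(\emptyset,\gamma),$$
and only paths contribute. For reduced $\alpha\beta$ we have $c_{\alpha\beta}(y\alpha^{-1})=S_y^L(\alpha^{-1},\beta)$. So each cut matrix is a submatrix of $S_y^L$ with a block diagonal part removed, namely the entries where $\alpha^{-1}$ and $\beta$ begin with the same letter. Its norm is at most $2\rho^L$.

Freezing changes the coefficients by at most $e^{O(L)}\eta$. Up to this error, $S^L$ is a sum of $2(L+1)$ operators $W$ with $[c]\le2\rho^L+2^{-j}$. We have $j^{O(\log L)}=e^{o(L)}$, and $\sum_je^{-\epsilon L}<\infty$ for every $\epsilon>0$. Lemma 5, Markov's inequality given the frozen curve, and the Borel–Cantelli lemma therefore yield
$$\limsup_{j\to\infty}\|\Pi_0S^L\Pi_0\|^{1/L}\le\rho\quad\text{almost surely.}$$

Let $\mathsf F$ be the spectral projection of $|S|$ on $[\lambda,\infty)$, where $\lambda>\rho$. Since $L$ is even, for large $j$,
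$$\|\mathsf F(\mathsf D_{(j+1)^2}-\mathsf D_{j^2})\|^2\le\lambda^{-L}\|\Pi_0S^L\Pi_0\|\le e^{-cL}.$$
These norms are summable, so $\mathsf F$ is a norm limit of finite rank operators. Hence $\|S\|_{\rm ess}\le\rho$. Both sides are continuous in the supremum norm of the coefficients. A countable dense family thus gives the result for all continuous coefficients simultaneously.

*Finitely many discontinuities.* Fix an integer $R$, and let $O$ be a small neighborhood of the times of discontinuity. Let $\operatorname{d}(y)$ be the graph distance from $y$ to $O$. Let $\phi_1$ and $\phi_2$ be the sine and cosine of $\frac\pi2\min\{\operatorname{d}(y)/R,1\}$. This angle changes by $O(1/R)$ along an edge, so
$$\|S-\phi_1S\phi_1-\phi_2S\phi_2\|\le C/R^2.$$

Take a continuous $\chi$ with $0\le\chi\le1$ that vanishes near the discontinuities and equals one off $O$. In the first localized term we may replace $S$ by $\chi S\chi$. That operator has continuous coefficients, so its essential norm is at most $\rho$.

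In the second term we may replace $S$ by its compression $S'$ to $\{\operatorname{d}<R\}$. If $O$ is small enough, every path in this set follows, label by label, a nonbacktracking walk in the radius $R$ neighborhood of the discontinuities. This is a finite graph whose components have at most one cycle, by Lemma 3. So only $O(n)$ paths of length at most $n$ start or end at any point. Each coefficient of $S'^n$ has norm at most $\rho^n$, and the Schur test gives $\|S'^n\|\le O(n)\rho^n$. Hence $\|S'\|\le\rho$.

Since $f\mapsto(\phi_1f,\phi_2f)$ is an isometry, $\|S\|_{\rm ess}\le\rho+C/R^2$. Let $R\to\infty$. ∎

## Appendix D: Proofs of the main results

### Proof of Theorem 1

Choose an arc system covering the weight. Multiplication by $\omega_k^{1/2}$ identifies $L^2(\omega)$ with unweighted $L^2$ on the weighted pairs. The maps
$$\iota_1g=(p_k|u_k'|)^{1/2}g(u_k),\qquad\iota_2v=\omega_k^{1/2}a_k^T\Sigma^{-1/2}v$$
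are partial isometries onto the ranges of $P$ and $Q$. The operator $\iota_2^*\iota_1$ is the off-diagonal block of $S$ for $s_e=(p_k\omega_k)^{1/2}\Sigma^{-1/2}a_k$, padded with zero columns. These coefficients are bounded and have finitely many discontinuities, and $\|S\|_{\rm ess}=\|QP\|_{\rm ess}$.

In the same way, $\|S_y\|=\|Q_yP_y\|$, where $P_y$ and $Q_y$ are projections on $\ell^2$ of the weighted edges of the tree. The first has one block for each level vertex, with diagonal entries $p_k$. The second has one block for each time vertex, with diagonal entries $q_k$.

(i) Root the tree. Let $E_1$ be the edges joining a level vertex to its parent, and let $E_2$ be the remaining edges. Take unit vectors $f$ and $f'$ in the ranges of $P_y$ and $Q_y$. Each block of $P_y$ has at most one edge in $E_1$, so $\|f1_{E_1}\|=\sin\alpha\le\sqrt p$. Likewise $\|f'1_{E_2}\|=\sin\alpha'\le\sqrt q$. Therefore
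$$\langle f,f'\rangle\le\sin\alpha\cos\alpha'+\cos\alpha\sin\alpha'=\sin(\alpha+\alpha').$$
Since $p+q\le1$, we have $\arcsin\sqrt p+\arcsin\sqrt q\le\pi/2$. So the right side is at most $\sqrt{p(1-q)}+\sqrt{q(1-p)}$, and Proposition 2 finishes the proof.

(ii) By Lemma 3, some weighted edge lies in a component with no cycle and no discontinuity of the coefficients. Put $f=1$ on this edge and extend $f$ outward. On a block with projection $\mathsf P$ entered through the edge $e$, use the vector $f(e)\mathsf P\delta_e/\mathsf P_{ee}$. The new edges carry squared mass $f(e)^2(1-\mathsf P_{ee})/\mathsf P_{ee}$.

Every two generations multiply the mass by at most $(1-p)(1-q)/(pq)<1$. So $f$ is square summable and lies in both ranges. The tree operator on this component thus has eigenvalue one.

Truncate an eigenvector to a finite set of vertices. Place its values on the corresponding images, under the $U_\gamma$, of the normalized indicator of a shrinking interval around the root. These images are eventually disjoint. The resulting functions tend weakly to zero, and their Rayleigh quotients for $S$ tend to that of the truncation. Hence $\|S\|_{\rm ess}=1$. ∎

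### Proof of Theorem 2

For a time interval $I$, let $\mathcal N_I$ consist of those $g\in L^2(J)$ for which the integrand of $\mathcal R(g)^2$ vanishes almost everywhere off $I$.

*Stability.* For a weight as in (A2), the map $g\mapsto g(u_k)$ is an isomorphism from $L^2(J)$ onto the range of $P$, and $\|(1-Q)g(u_k)\|\le C\mathcal R(g)$. By Theorem 1(i), the restriction of $1-Q$ to this range has closed range and finite-dimensional kernel.

Suppose that unit vectors $g_n\perp\mathcal N$ had $\mathcal R(g_n)\to0$. A subsequence would converge in norm and almost everywhere. By Fatou's lemma its limit would lie in $\mathcal N$, a contradiction. This proves the inequality. Since the weight can be chosen to vanish near any $t_0$, every time also has a neighborhood $I$ with $\dim\mathcal N_I<\infty$.

*Redundant times.* Call $t$ *redundant* if $\mathcal N_I=\mathcal N$ for some neighborhood $I$ of $t$. Given finitely many nonredundant times in $I$, choose disjoint neighborhoods $I_i\subset I$ and elements $g_i\in\mathcal N_{I_i}\setminus\mathcal N$. Each $g_i$ violates the equations only on $I_i$, so these elements are linearly independent in $\mathcal N_I$. By compactness, only finitely many times are nonredundant.

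Call $(t,k)$ *tied* if $t\in(0,1)$ and $k$ belongs to a circuit of indices active at $t$. We claim that, almost surely, every $g\in\mathcal N$ is affine near $u_k(t)$ whenever $(t,k)$ is tied and $t$ is redundant.

Fix a rational interval $I$ and a circuit with relation $\sum\lambda_ka_k=0$. Fix a bump of (3) supported in $I$, with coefficient $\eta\theta$, and let $I'$ be the interior of the rescaled interval $[-1/2,3/2]$ on which it equals one. Condition on all other coefficients, which fixes $\mathcal N_I$. Let $\Theta$ be the set of $\theta$ for which $\mathcal N_I=\mathcal N$ and the circuit is active throughout $I'$. For $g\in\mathcal N_I$ and $\phi\in C_c^2(I')$, the function
$$\theta\mapsto\sum_k\lambda_k\int g(u)\,\phi_k(u-\eta b_k^T\theta)\,du,\qquad\phi_k=(\phi/|\bar u_k'|)\circ\bar u_k^{-1},$$
vanishes on $\Theta$. Bars again denote values at $\theta=0$. Since $r\ge3$, this function is $C^2$, so its Hessian vanishes at every density point of $\Theta$.

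Almost surely, $\theta$ is either outside $\Theta$ or a density point of it. In the second case, linear independence of the $b_kb_k^T$ gives $\int g(u)\phi_k''(u-\eta b_k^T\theta)du=0$ for each $k$ in the circuit and all $\phi$. Thus $g$ is affine on $u_k(I')$. There are countably many choices of interval, circuit and bump, so the claim follows.

*No breakpoints.* Every $u\in J$ is the level of at least three tied pairs. Indeed, under (A2), $p_k<1$ gives two weighted pairs at level $u$, and $q_k<1$ makes them tied. A weight vanishing near the time of one of them supplies two pairs different from that one.

Hence each $g\in\mathcal N$ is piecewise affine with finitely many breakpoints. Form the graph whose edges are the tied pairs at which $u_k(t)$ is a breakpoint. It is finite, because these times are nonredundant. Its level vertices have degree at least three.

Its time vertices have degree at least two. Otherwise the circuit relation $\sum\lambda_kg\{u_k(t)\}=0$ would make $g$ continuously differentiable across the breakpoint. If the graph were nonempty, it would therefore have more edges than vertices. It would then contain a bicycle for a suitable arc system, contrary to Lemma 3. ∎

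### Proof of Theorem 3

By Theorem 2, any $g\in\mathcal N$ has the form $g(u)=\alpha_0+\alpha_1u$. Near the special time in (A3), we get $\alpha_0+\{\alpha_1w_0(t)-v\}^Tz_k=0$ for some $v\in V$ and a set of $z_k$ lying in no hyperplane. So $\alpha_0=0$ and $\alpha_1w_0(t)=v$. Multiplying by $\mathbf 1^T$ gives $\alpha_1=0$. Hence $\mathcal N=\{0\}$, and $\|g\|^2_{L^2(J)}$ is bounded by a multiple of the right side of (2).

Near each time, choose a basis of $V$ among the active $b_k$. There $|u_k'|$ is bounded below, so $\int g(u_k)^2dt\le C\|g\|^2_{L^2(J)}$. Also,
$$|v|^2\le C\sum_k\big[g(u_k)^2+\{g(u_k)-v^Tz_k\}^2\big],$$
with the sum over this basis. A finite cover of $[0,1]$ proves (2). Under (A4), the conditional mean determines $\beta_0$ and the $F_z$. Identification now follows as in Section 1.

Put $\epsilon_n=n^{-r/(2r+1)}$. In Step 1, treat each subject as one observation, and let $\delta^2=\sum_jE(\ell_{ij}-\ell_{0ij})^2$. By (1) and strict convexity of $\Psi$, the expected excess loss is at least $c\delta^2$. The loss differences are bounded and have $L^2$ norm at most $C\delta$. Their bracketing entropy is $O(\epsilon^{-1/r})$ [van der Vaart and Wellner (1996), Theorem 2.7.1].

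By Lemma 3.4.2 of the same book, the empirical process over a $\delta$-neighborhood has expected supremum $O(\delta^{1-1/(2r)}+n^{-1/2}\delta^{-1/r})$. Theorem 3.2.5 there gives the rate at which this is of order $\sqrt n\delta^2$, namely $\delta=O_p(\epsilon_n)$. By (A4),
$$|\widehat\beta-\beta_0|+\sum_z\|\widehat F_z-F_z\|=O_p(\epsilon_n).$$

The linear interpolant of $m_0^{-1}$ is feasible in Step 2 and has error at most $\Lambda n^{-1/2}$ on $[-\Lambda,\Lambda]$. Together with $w_0$, it gives the criterion a value $O_p(\epsilon_n^2)$. Since $\widehat G$ minimizes the criterion and is $\Lambda$-Lipschitz,
$$\sum_z\|\widehat G(F_z)-\widehat w^Tz\|^2=O_p(\epsilon_n^2).$$
Apply (2) with $g=\widehat G\circ m_0-\mathrm{id}$ on the range of the index and $v=\widehat w-w_0$. This gives $\|\widehat w-w_0\|=O_p(\epsilon_n)$, and hence $\|\widehat G(F_z)-w_0^Tz\|=O_p(\epsilon_n)$. The bound $|\widehat m(u)-m_0(u)|\le\Lambda|u-\widehat G\{m_0(u)\}|$ completes the proof. ∎

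### Proof of Corollary 1

Let the $b_k$ be the coordinate vectors of $\mathbb R^d$, and let the $a_k$ be the vertices of a centered regular simplex in $\mathbb R^{d-1}$. Then (A1) holds. Choose $c_k$ so that the intervals $c_k+J_k$ are disjoint, let $J$ be their union, and put $g(c_k+x)=f_k(x)$. The integrand of $\mathcal R(g)^2$ is $[\sum_kf_k\{\xi_k(t)\}]^2/d$ when all indices are active, and zero otherwise.

For $\omega_k=1_{\mathcal T}$ we have $q_k=1-1/d$. Deleting a short time interval removes at most one crossing of each level. Under the first hypothesis we therefore still have $\sup p_k<1/d$, so (A2) holds.

The values of $\xi$ at distinct rational times have a joint density, so almost surely no piece of $\xi$ lies in a hyperplane. The affine functions in $\mathcal N$ are thus constant on each component, and Theorem 2 gives the inequality. Under the second hypothesis $\inf p_k>1/d$, and Theorem 1(ii) applies. ∎

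## References

Bierens, H. J. and Hartog, J. (1988). Non-linear regression with discrete explanatory variables, with an application to the earnings function. *J. Econometrics* 38.

Bilu, Y. and Linial, N. (2006). Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica* 26.

Bourgain, J. and Yehudayoff, A. (2013). Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders. *Geom. Funct. Anal.* 23.

Breiman, L. and Friedman, J. H. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* 80.

Buchholz, A. (1999). Norm of convolution by operator-valued functions on free groups. *Proc. Amer. Math. Soc.* 127.

Buja, A., Hastie, T. and Tibshirani, R. (1989). Linear smoothers and additive models. *Ann. Statist.* 17.

DeWitt, J. and Dolgopyat, D. (2025). Conservative coexpanding on average diffeomorphisms. arXiv:2503.06855.

D'Haultfœuille, X. and Février, P. (2015). Identification of nonseparable triangular models with discrete instruments. *Econometrica* 83.

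Feng, J. (2019). Matching points: Supplementing instruments with covariates in triangular models. arXiv:1904.01159.

Haagerup, U. (1979). An example of a non nuclear $C^*$-algebra, which has the metric approximation property. *Invent. Math.* 50.

Horowitz, J. L. and Härdle, W. (1996). Direct semiparametric estimation of single-index models with discrete covariates. *J. Amer. Statist. Assoc.* 91.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.* 35.

Hunt, B. R., Sauer, T. and Yorke, J. A. (1992). Prevalence: A translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27.

Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. *J. Econometrics* 58.

Ismailov, V. (2020). Notes on ridge functions and neural networks. arXiv:2005.14125.

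Jiang, F., Ma, Y. and Wang, Y. (2015). Fused kernel-spline smoothing for repeatedly measured outcomes in a generalized partially linear model with functional single index. *Ann. Statist.* 43, 1929–1958.

Kaloshin, V. and Hunt, B. R. (2007). Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I. *Ann. of Math.* 165.

Kuruwita, C. N., Kulasekera, K. B. and Gallagher, C. M. (2011). Generalized varying coefficient models with unknown link function. *Biometrika* 98.

Lee, Y. K., Mammen, E. and Park, B. U. (2012). Flexible generalized varying coefficient regression models. *Ann. Statist.* 40.

Mohanty, S., O'Donnell, R. and Paredes, P. (2020). Explicit near-Ramanujan graphs of every degree. *Proc. 52nd STOC*; arXiv:1909.06988.

Stallings, J. R. (1983). Topology of finite graphs. *Invent. Math.* 71.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.

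Stone, C. J. (1985). Additive regression and other nonparametric models. *Ann. Statist.* 13.

Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. *Econometrica* 83.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wachter, K. W. (1980). The limiting empirical measure of multiple discriminant ratios. *Ann. Statist.* 8.

Wahl, M. (2014). A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.
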